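\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtcolorbox{thmbox}{colback=white,colframe=black!75}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Boo}{\{0,1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\sd}{\mathrm{side}}

\title{A Near-Optimal Distance Lemma for Systems of Polynomials\\ Over Boolean Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Behera, Srinivasan and Sudan extended the Ore-DeMillo-Lipton-Schwartz-Zippel lemma to the slice of $\Boo^n$ of Hamming weight $k$. With $t=\min\{k,n-k\}$, they showed that a non-zero function of degree $d\le t^{\delta}$ is non-zero with probability at least $(t/n)^d(1-t^{-\delta})$, for a small constant $\delta>0$. We prove a near-optimal bound for every \emph{system} of polynomials. Over any field and for every $r$, the probability that $r$ linearly independent degree-$d$ functions do not all vanish is at least $1-\varepsilon$ times the Kruskal--Katona bound for $r$ monomials, where $\varepsilon=\min\{20d^2/t,\,44dt/n\}$.

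This determines all generalized Hamming weights of the degree-$d$ code on the slice up to a factor $1-o(1)$ when $d=o(\sqrt t)$, and on every slice when $d=o(n^{1/3})$. The result extends to Abelian groups. Its case $r=1$ gives the bound $(t/n)^d(1-21d^2/t)$, whose error term has the optimal order.

The proof is an elementary induction. Its main step finds two coordinates whose transposition yields a large space of discrete derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-zero polynomial of low degree cannot vanish too often on a grid. This is the Ore-DeMillo-Lipton-Schwartz-Zippel (ODLSZ) lemma \cite{Ore22,DL78,Zip79,Sch80}. On the Boolean cube it says that a non-zero function of degree at most $d$ is non-zero on at least a $2^{-d}$ fraction of the points.

On the cube, this is the first of a sequence of bounds. Wei \cite{Wei91} determined, for every $r$, how many common zeroes $r$ linearly independent polynomials over $\F_2$ can have. In coding terms, he computed all the \emph{generalized Hamming weights} of the Reed--Muller code. Related inequalities over other fields appear in \cite{KS05,NW15}. Such bounds matter when the ODLSZ lemma loses too much, for instance in decoding from random erasures \cite{ASW15}.

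We study the \emph{Boolean slice} $\Boo^n_k$, the set of points of Hamming weight $k$. Put $t=\min\{k,n-k\}$. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS25a} proved that there is a constant $\delta>0$ for which every non-zero function $P$ of degree $d\le t^\delta$ on the slice, with values in any Abelian group, satisfies
\begin{equation}\label{eq:abss}
\Pr_{\bx\sim\Boo^n_k}[P(\bx)\ne0]\ \ge\ (t/n)^d\,(1-t^{-\delta}).
\end{equation}
We ask for the rest of the sequence.
\begin{center}
\textit{How many common zeroes can $r$ linearly independent degree-$d$ functions have on $\Boo^n_k$?}
\end{center}

Monomials are the natural candidates. The \emph{shadow at level $k$} of a family of subsets of $[n]$ is the collection of $k$-subsets that contain a member of the family. For $0\le r\le\binom nd$, let $\kappa_{n,k,d}(r)$ be the least possible density in $\binom{[n]}k$ of the shadow of $r$ distinct $d$-sets. The Kruskal--Katona theorem gives this number explicitly. For example,
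\[
\kappa_{n,k,d}\Big(\tbinom{n-j}{d-j}\Big)=\frac{\binom{n-j}{k-j}}{\binom nk}\quad(0\le j\le d),
\qquad
\kappa_{n,k,d}\Big(\tbinom nd-\tbinom{n-c}d\Big)=1-\frac{\binom{n-c}k}{\binom nk}\quad(0\le c\le n-k).
\]
We show that monomials are nearly optimal for every $r$.

\begin{thmbox}
\begin{theorem}[Main Theorem]\label{thm:main}
Let $\F$ be a field, let $1\le d\le t=\min\{k,n-k\}$, and put
\[
\varepsilon=\min\Big\{\frac{20d^2}{t},\ \frac{44dt}{n}\Big\}.
\]
If $P_1,\dots,P_r:\Boo^n_k\to\F$ are linearly independent functions of degree at most $d$, then
\[
\Pr_{\bx\sim\Boo^n_k}\big[P_i(\bx)\ne0\text{ for some }i\big]\ \ge\ (1-\varepsilon)\,\kappa_{n,t,d}(r).
\]
\end{theorem}
\end{thmbox}

The space of degree-$d$ functions has dimension $\binom nd$, and the theorem covers every $r$ up to this value. Taking the geometric mean of the two error terms gives $\varepsilon\le30\sqrt{d^3/n}$ on every slice.

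Like \eqref{eq:abss}, the bound holds over Abelian groups. A degree-$d$ function with values in $G$ is one of the form $\sum_{|A|\le d}g_A\prod_{i\in A}x_i$ with $g_A\in G$.

\begin{thmbox}
\begin{theorem}[Abelian groups]\label{thm:groups}
Let $G$ be an Abelian group, let $d,t,\varepsilon$ be as above, and let $1\le r\le\binom nd$. If $T\subseteq\Boo^n_k$ has density less than $(1-\varepsilon)\kappa_{n,t,d}(r)$, then the group of degree-$d$ functions $\Boo^n_k\to G$ that vanish outside $T$ embeds in $G^{r-1}$. In particular, every non-zero degree-$d$ function $P:\Boo^n_k\to G$ satisfies
\begin{equation}\label{eq:single}
\Pr_{\bx\sim\Boo^n_k}[P(\bx)\ne0]\ \ge\ \Big(\frac tn\Big)^d\Big(1-\frac{21d^2}t\Big).
\end{equation}
\end{theorem}
\end{thmbox}

\paragraph{Tightness.} The following examples are verified in Appendix~\ref{app:tight}.

\begin{proposition}\label{prop:tight}
Let $1\le d\le k\le n/2$, and let $\F$ be any field.
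\begin{enumerate}
\item For every $r\le\binom nd$, some system of $r$ functions makes the probability in Theorem~\ref{thm:main} at most $\kappa_{n,k,d}(r)$.
\item If $d<k$ and $r=n-k-1$, some system makes it strictly smaller than $\kappa_{n,k,d}(r)$.
\item If $d<k$, $n=2k$ and $r=1$, some function makes it equal to $\big(1-\frac d{2k-d}\big)\kappa_{n,k,d}(1)$.
\item The monomial $x_1\cdots x_d$ is non-zero with probability at most $(k/n)^d\exp\big(-d(d-1)/4k\big)$.
\end{enumerate}
\end{proposition}

By item 1, Theorem~\ref{thm:main} determines every generalized Hamming weight up to the factor $1-\varepsilon$. By item 2, some error term is needed on every slice with $d<t$. Items 3 and 4 show that the error in \eqref{eq:single} has the right order, and that $d=o(\sqrt t)$ is exactly the range in which a bound $(t/n)^d(1-o(1))$ can hold.

We do not determine the weights exactly. For the comparison with $\kappa$ on the balanced slice, the best possible error lies between $d/2t$ and $20d^2/t$, and we leave this gap open.

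\paragraph{Proof Techniques.} Let $T$ be the set on which the system does not vanish, and let $k\le n/2$. We bound the density of $T$ by induction.

If $n>2k$, we split the slice along a coordinate $a$ for which $T$ is at least as dense on $\{x_a=1\}$ as on $\{x_a=0\}$. The Kruskal--Katona theorem then carries the bound from the two parts to the whole with no loss.

The difficulty is the balanced slice, where splitting loses a factor $1-O(d/k)$. These losses would accumulate as $k$ decreases. To recover them, we split along two coordinates $a,b$ and use the derivative
\[
P|_{x_a=0,\,x_b=1}-P|_{x_a=1,\,x_b=0},
\]
which has degree $d-1$. Our main lemma shows that, unless the system already has a large part of lower degree, some pair has a space of derivatives whose Kruskal--Katona bound is essentially that of the original system. About a quarter of the slice can then be handled in degree $d-1$, where the error is smaller by about $40d/k$. This pays for the loss. Unlike the proof of \eqref{eq:abss}, the argument uses no eigenvalue bounds or hypercontractivity.

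The second error term, $44dt/n$, comes from a direct count of leading monomials.

\paragraph{Related Work.} The closest work is \cite{ABSS25a}, which sharpened a bound from \cite{ABPSS25} and was extended to balanced multislices in \cite{ABSS25b}. Restrictions along pairs of coordinates appear in \cite{ABSS25a} and in the low-degree test of \cite{ABSSW26}. The latter also uses the ballot basis of \cite{ARS02,HR03}, on which we rely. The derivative above is a standard tool for Johnson graphs; see for example \cite{VMV17}.

In characteristic zero, our question is equivalent to minimizing the rank of the inclusion matrix of a family of $k$-sets against all $d$-sets, a problem of Frankl and Tokushige \cite{FT91}. Keevash \cite{Kee08} proved a Lov\'asz-type bound for families that are large in terms of $k$ and $d$. Grosu, Person and Szab\'o \cite{GPS14} showed that $\kappa_{n,k,d}(r)$ is the exact answer when $k,d$ are fixed, $n$ is large and $r\le c(k,d)\,n$. They also showed that it stops being exact by $r=n-k-1$. Both papers use the one-coordinate rank inequality \eqref{eq:one} below. Plaza and Xiang \cite{PX16} obtained a bound over arbitrary fields. For $d=1$, Ahlswede, Aydinian and Khachatrian \cite{AAK03} solved the problem over the reals, and Kramer \cite{Kra10} studied it over $\F_2$. We know of no earlier asymptotically tight bound for all $r$ when $d\ge2$ and $k$ is proportional to $n$.

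\subsection{An Application of the Distance Lemma for Systems}

\paragraph{Interpolation from random points.} At least $\binom nd$ evaluations are needed to determine a degree-$d$ function on the slice. A distance lemma for one polynomial shows that about $(n/t)^d\binom nd$ random points suffice. Theorem~\ref{thm:main} removes the exponential factor.

\begin{thmbox}
\begin{theorem}\label{thm:interp}
Let $\F$ be a field, $d\ge1$ and $t\ge40d^2$. Draw independent uniform points of $\Boo^n_k$ until no non-zero degree-$d$ function vanishes on all of them. The expected number of points drawn is at most
\[
\Big(1+O\Big(\frac{d^2+d\log(n/t)}{t}\Big)\Big)\binom nd .
\]
\end{theorem}
\end{thmbox}

This is an analogue for slices of the result of Abbe, Shpilka and Wigderson \cite{ASW15} that low-rate Reed--Muller codes achieve capacity for random erasures. As in their work, the generalized Hamming weights drive the proof.

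\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:bal} treats the balanced slice. Section~\ref{sec:all} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:groups}, and Section~\ref{sec:interp} proves Theorem~\ref{thm:interp}. The appendix contains routine facts about shadows and the examples.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.} Fix a field $\F$. We identify points of $\Boo^n$ with subsets of $[n]$ and write $x^A=\prod_{i\in A}x_i$. ``Degree $d$'' means degree at most $d$. For a subset $X$ of a slice:
\begin{itemize}
\item $\mu(X)$ is its density in that slice, and $\overline X$ is its complement in that slice;
\item $h_d(X)$ is the dimension of the space of restrictions to $X$ of degree-$d$ polynomials;
\item $\rho_d(X)$ is the dimension of the space of degree-$d$ functions on the slice that vanish outside $X$.
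\end{itemize}
For $d<0$ we set $h_d=\rho_d=\binom nd=0$ and $\kappa_{n,k,d}(0)=0$. Replacing every $x_i$ by $1-x_i$ maps $\Boo^n_k$ to $\Boo^n_{n-k}$ and preserves $\mu$, $h_d$ and $\rho_d$. We call this \emph{complementing}.

The function $\kappa_{n,t,d}$ is non-decreasing. So Theorem~\ref{thm:main} says that $\mu(T)\ge(1-\varepsilon)\kappa_{n,t,d}(\rho_d(T))$ for every $T\subseteq\Boo^n_k$.

\paragraph{Basic Tools.} Order monomials by degree, and then lexicographically with $x_1>\dots>x_n$. A monomial is \emph{standard} for a slice if it is not the leading monomial of any polynomial that vanishes on the slice. A set $A\subseteq[n]$ is a \emph{ballot set} if $|A\cap[l]|\le l/2$ for all $l$.

\begin{theorem}[Heged\H us and R\'onyai \cite{HR03}; see also \cite{ARS02}]\label{thm:HR}
Over any field, and for $k\le n/2$, the standard monomials for $\Boo^n_k$ are the $x^A$ with $A$ a ballot set and $|A|\le k$.
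\end{theorem}

We use three standard consequences, for $d\le k\le n/2$.
\begin{itemize}
\item[(B1)] The ballot monomials of degree at most $d$ are a basis of the degree-$d$ functions on the slice. There are $\binom nd$ of them.
\item[(B2)] Polynomials whose leading monomials are distinct and standard are linearly independent as functions on the slice.
\item[(B3)] An $r$-dimensional space of degree-$d$ functions has a basis $(P_A)_{A\in\cA}$, where $\cA$ consists of $r$ ballot sets of size at most $d$, and $P_A$ is a combination of ballot monomials with leading monomial $x^A$. We call $\cA$ the \emph{leading family} of the space.
\end{itemize}
By (B1) and complementing, every $T\subseteq\Boo^n_k$ satisfies
\begin{equation}\label{eq:dual}
\rho_d(T)=\binom nd-h_d(\overline T)\qquad\text{whenever }d\le\min\{k,n-k\}.
\end{equation}

Order sets of equal size lexicographically: $A$ precedes $B$ if the least element of $A\triangle B$ lies in $A$.

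\begin{theorem}[Kruskal \cite{Kru63}, Katona \cite{Kat68}, Lov\'asz \cite{Lov79}]\label{thm:KK}
Let $d\le k\le n$. Among families of $r$ sets of size $d$, the lexicographic initial segment has the smallest shadow at level $k$, and this shadow is again an initial segment. Moreover, a family of $\binom y{n-d+1}$ sets of size $d-1$, where $y\ge n-d+1$ is real, has a shadow of size at least $\binom y{n-d}$ at level $d$.
\end{theorem}

Write $M(a,b)=\frac12\big(a+\max\{a,b\}\big)$, which is non-decreasing in both arguments. The next lemma is proved in Appendix~\ref{app:shadow}. Its second item is a form of an inequality familiar from inductive proofs of the Kruskal--Katona theorem (cf.\ \cite{Day74}).

\begin{lemma}[Shadows]\label{lem:shadow}
Let $0\le d<k\le n$. In items 2--4 assume also that $k<n$.
\begin{enumerate}
\item $(1-d/k)\,\kappa_{n,k,d}(r)\le\kappa_{n,k-1,d}(r)\le\kappa_{n,k,d}(r)$.
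\item Let $r\le r_0+r_1$ with $r_0\le\binom{n-1}d$ and $r_1\le\binom{n-1}{d-1}$, and put $a=\kappa_{n-1,k,d}(r_0)$. Then
\[
\kappa_{n,k,d}(r)\le\big(1-\tfrac kn\big)a+\tfrac kn\max\{a,\ \kappa_{n-1,k-1,d-1}(r_1)\}.
\]
\item If in addition $k\le n/2$, then $\kappa_{n,k,d}(r)\le M\big(a,\ \kappa_{n-1,k,d-1}(r_1)\big)$.
\item If $r\le\binom{n-1}d$, then $\kappa_{n,k,d}(r)\le\kappa_{n-1,k,d}(r)$.
\end{enumerate}
\end{lemma}

We also need to split the dimension $\rho_d$. For $T\subseteq\Boo^n_k$ and a coordinate $a$, let $T_\alpha\subseteq\Boo^{n-1}_{k-\alpha}$ consist of the points of $T$ with $x_a=\alpha$, with that coordinate deleted. For two coordinates $a,b$, define $T_{\alpha\beta}\subseteq\Boo^{n-2}_{k-\alpha-\beta}$ in the same way. The sets $T_{01}$ and $T_{10}$ lie in the same slice, and we put
\[
T_\cap=T_{01}\cap T_{10},\qquad T_\cup=T_{01}\cup T_{10}.
\]

\begin{lemma}[Splitting the dimension]\label{lem:split}
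If $1\le d\le k<n/2$, then
\begin{equation}\label{eq:one}
\rho_d(T)\le\rho_d(T_0)+\rho_{d-1}(T_1).
\end{equation}
If $n=2k$ and $1\le d\le k-2$, then
\begin{align}
\rho_d(T)&\le\rho_d(T_\cap)+\rho_{d-1}(T_\cup)+\rho_{d-1}(T_{00})+\rho_{d-2}(T_{11}),\label{eq:twoA}\\
\rho_d(T)&\le\rho_d(T_{00})+\rho_{d-1}(T_{11})+\rho_{d-1}(T_\cap)+\rho_{d-2}(T_\cup).\label{eq:twoB}
\end{align}
\end{lemma}

\begin{proof}
Let $S=\overline T$. Then $S_\cup=\overline{T_\cap}$ and $S_\cap=\overline{T_\cup}$. By \eqref{eq:dual} and Pascal's rule, each inequality is equivalent to one of the form $h_d(S)\ge\sum_i h_{d_i}(X_i)$. Here the $X_i$ are the complements of the sets on the right-hand side, and the $d_i$ are the corresponding degrees.

Choose a space $V_i$ of degree-$d_i$ polynomials in the undeleted variables that has dimension $h_{d_i}(X_i)$ and restricts injectively to $X_i$. In each case we give a degree-$d$ polynomial, linear in $(G_i)\in\prod_iV_i$, that vanishes on $S$ only if all $G_i$ are zero.

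For \eqref{eq:one}, take $G_1+x_aG_2$. Vanishing on $S_0$ gives $G_1=0$, and then $S_1$ gives $G_2=0$.

For \eqref{eq:twoA}, the sets $X_i$ are $S_\cup,S_\cap,S_{00},S_{11}$. Take
\[
G_1+x_aG_2+(1-x_a-x_b)G_3+x_ax_bG_4 .
\]
If this vanishes on $S$, then $G_1$ vanishes on $S_{01}$ and $G_1+G_2$ vanishes on $S_{10}$. So $G_2$ vanishes on $S_\cap$, which gives $G_2=0$. Then $G_1$ vanishes on $S_\cup$, which gives $G_1=0$. Finally $S_{00}$ gives $G_3=0$, and $S_{11}$ gives $G_4=0$.

For \eqref{eq:twoB}, the sets $X_i$ are $S_{00},S_{11},S_\cup,S_\cap$. Take
\[
G_1+x_aG_2+(x_a-x_b)G_3+x_a(1-x_b)G_4 .
\]
The sets $S_{00}$ and $S_{11}$ give $G_1=G_2=0$. Then $G_3$ vanishes on $S_{01}$ and $G_3+G_4$ vanishes on $S_{10}$. As before, $G_4=0$ and then $G_3=0$.
\end{proof}

\section{Distance Lemma for the Balanced Slice}\label{sec:bal}

The first error term of Theorem~\ref{thm:main} amounts to the following statement, for all $T\subseteq\Boo^n_k$ with $t\ge1$ and $0\le d\le t$:
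\begin{equation}\label{eq:star}
\mu(T)\ \ge\ \Big(1-\frac{20d^2}t\Big)\,\kappa_{n,t,d}(\rho_d(T)).
\end{equation}
We prove it by induction on $n+d$, and this section supplies the step for the balanced slice. Throughout the section,
\[
n=2k,\qquad d\ge1,\qquad k>20d^2,\qquad T\subseteq\Boo^n_k,\qquad r=\rho_d(T)\ge1,
\]
and we put
\[
\lambda=\Big(1-\frac dn\Big)\kappa_{n,k-1,d}(r).
\]
The main lemma says that the degree can be lowered while the Kruskal--Katona bound stays above $\lambda$.

\begin{thmbox}
\begin{lemma}[Main Lemma]\label{lem:main}
Let $u$ be the largest of the following numbers: $\rho_{d-1}(T)$, and $\rho_{d-1}(T_\cup)$ for each of the pairs of coordinates $(1,j)$ with $2\le j\le n$. Then
\[
\kappa_{n,k-1,d-1}(u)\ \ge\ \lambda .
\]
\end{lemma}
\end{thmbox}

\subsection{Leading Monomials of Derivatives}

Let $\cA$ be the leading family of the space of degree-$d$ functions vanishing outside $T$, with basis $(P_A)$ as in (B3). Then $|\cA|=r$. If $|A|<d$, then $P_A$ has degree $d-1$. Hence at most $u$ members of $\cA$ have size less than $d$.

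Let $\cA_d$ consist of the members of size $d$. For $A\in\cA_d$, define the height
\[
H_A(l)=l-2|A\cap[l]|\ \ge 0 .
\]
Let $\tau(A)$ be the least $l\ge1$ with $H_A(l)=0$, and let $\tau(A)=\infty$ if there is none. If $\tau(A)$ is finite, then it equals $2i$ for some $i\le d$, it belongs to $A$, and $|A\cap[2i]|=i$.

\begin{claim}\label{clm:deriv}
For each $j\in\{2,\dots,n\}$, at most $u$ sets $A\in\cA_d$ satisfy $j\in A$ and $j\le\tau(A)$.
\end{claim}

\begin{proof}
No ballot set contains $1$, so $P_A$ does not involve $x_1$. Write $P_A=x_jQ_A+R_A$, where $Q_A$ and $R_A$ involve neither $x_1$ nor $x_j$. For $\by\in\Boo^{n-2}_{k-1}$,
\[
Q_A(\by)=P_A(x_1=0,\,x_j=1,\,\by)-P_A(x_1=1,\,x_j=0,\,\by).
\]
So $Q_A$ has degree $d-1$ and vanishes outside the set $T_\cup$ of the pair $(1,j)$.

Suppose that $j\in A$ and $j\le\tau(A)$. Then the leading monomial of $Q_A$ is $x^{A\setminus\{j\}}$. We check that $A\setminus\{j\}$ is a ballot set in the ordered ground set $[n]\setminus\{1,j\}$. A prefix ending at $l<j$ has height $H_A(l)-1$, which is non-negative because $l<\tau(A)$. A prefix ending at $l>j$ has lost one element and one non-element of $A$, so its height is $H_A(l)\ge0$.

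The polynomials $Q_A$ for these sets $A$ therefore have distinct standard leading monomials for $\Boo^{n-2}_{k-1}$. By (B2) they are linearly independent, so their number is at most $\rho_{d-1}(T_\cup)\le u$.
\end{proof}

\subsection{Proof of the Main Lemma}

First note that $u\ge1$. Indeed, take any $A\in\cA$. Either $|A|<d$, or Claim~\ref{clm:deriv} counts $A$ for $j=\min A$. If $d=1$, we are done because $\kappa_{n,k-1,0}(1)=1$.

Let $d\ge2$, so that $k>80$. Since $1\le u\le\binom n{d-1}$, we can write
\[
u=\binom{n-\eta}{n-d+1}\qquad\text{with a real number }\eta\in[0,d-1].
\]

\paragraph{Case 1: $\eta\le1/2$.} Here $u$ is so large that its shadow is almost everything. We have
\[
\frac u{\binom n{d-1}}\ \ge\ \prod_{i=d}^n\Big(1-\frac1{2i}\Big)\ \ge\ \prod_{i=d}^n\Big(1-\frac1i\Big)^{1/2}=\sqrt{\frac{d-1}n}.
\]
Let $c=\lfloor\sqrt{n/(d-1)}\rfloor$. Since $n>40d^2\ge160(d-1)$, we have $c\ge12$. The $(d-1)$-sets that meet $[c]$ form an initial segment of density at most $c(d-1)/n\le\sqrt{(d-1)/n}$. So they are among the first $u$ sets, and
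\[
1-\kappa_{n,k-1,d-1}(u)\ \le\ \Big(1-\frac{k-1}n\Big)^c\ \le\ 0.51^c\ \le\ \frac1{(c+1)^2}\ \le\ \frac dn .
\]
Thus $\kappa_{n,k-1,d-1}(u)\ge1-d/n\ge\lambda$.

\paragraph{Case 2: $\eta>1/2$.} Let $E=\lceil\eta\rceil\le d-1$, so that $u\ge\binom{n-E}{d-1-E}$. We count the members of $\cA$ in four groups.
\begin{itemize}
\item At most $u$ members have size less than $d$.
\item A set with $\tau(A)=\infty$ is counted in Claim~\ref{clm:deriv} for $d$ values of $j$. So there are at most $(n-1)u/d$ such sets.
\item A set with $\tau(A)=2i$ is counted for $j=2i$. So there are at most $(2E+1)u$ such sets with $i\le2E+1$.
\item Let $2E+2\le i\le d$. The number of all $d$-sets with exactly $i$ elements in $[2i]$ is at most
\[
4^i\binom{n-E}{d-i}\ \le\ 4^i\Big(\frac d{n-d}\Big)^{i-1-E}\binom{n-E}{d-1-E}\ \le\ 4^i\,64^{-i/2}\,u=2^{-i}u .
\]
Here we used $n>80d$ and $i-1-E\ge i/2$. These values of $i$ contribute at most $u$ in total.
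\end{itemize}
Adding up, and using $2E+4\le2\eta+6\le14\eta$, we get
\[
\frac ru\ \le\ \frac{n-1}d+2E+3\ \le\ \frac{n-d+1}d+14\eta .
\]
Since $n-d+1\ge14d^2$, it follows that
\[
\frac ru\ \le\ \frac{n-d+1}d\Big(1+\frac\eta d\Big)\ \le\ \frac{n-d+1}{d-\eta},
\qquad\text{that is,}\qquad r\le\binom{n-\eta}{n-d}.
\]
By Theorem~\ref{thm:KK}, any $u$ sets of size $d-1$ have at least $r$ sets in their shadow at level $d$. Therefore $\kappa_{n,k-1,d-1}(u)\ge\kappa_{n,k-1,d}(r)\ge\lambda$. This proves Lemma~\ref{lem:main}. \qed

\subsection{Putting Everything Together}

\begin{thmbox}
\begin{lemma}[The balanced step]\label{lem:bal}
In the setting of this section, suppose that \eqref{eq:star} holds for all smaller values of $n+d$. Then it holds for $T$.
\end{lemma}
\end{thmbox}

\begin{proof}
Write $\kappa=\kappa_{n,k,d}(r)$. By Lemma~\ref{lem:shadow}(1),
\begin{equation}\label{eq:lam}
\lambda\ \ge\ \Big(1-\frac d{2k}\Big)\Big(1-\frac dk\Big)\kappa\ \ge\ \Big(1-\frac{3d}{2k}\Big)\kappa .
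\end{equation}
Let $u$ be as in Lemma~\ref{lem:main}. If $u=\rho_{d-1}(T)$, then \eqref{eq:star} in degree $d-1$ and Lemma~\ref{lem:shadow}(1) give
\[
\mu(T)\ \ge\ \Big(1-\frac{20(d-1)^2}k\Big)\lambda\ \ge\ \Big(1-\frac{20d^2}k\Big)\kappa .
\]
So we may fix a pair of coordinates with $u=\rho_{d-1}(T_\cup)$. Complementing preserves this property and exchanges the roles of $T_{00}$ and $T_{11}$. We may therefore assume that $\mu(T_{00})\le\mu(T_{11})$. Also $\mu(T_\cap)\le\mu(T_\cup)$.

\paragraph{The four parts.} For $X\in\{T_\cap,T_\cup,T_{00},T_{11}\}$ and $e\in\{d,d-1,d-2\}$, put
\[
f_e(X)=\kappa_{n-2,k-1,e}(\rho_e(X)).
\]
By Lemma~\ref{lem:main} and two uses of Lemma~\ref{lem:shadow}(4),
\begin{equation}\label{eq:cup}
f_{d-1}(T_\cup)\ \ge\ \lambda .
\end{equation}
Each $X$ lies in a slice of $\Boo^{n-2}$ whose parameter $t$ is $k-1$ or $k-2$. Define
\[
\gamma_j=\max\Big\{0,\ 1-\frac{20(d-j)^2}{k-2}-\frac d{k-1}\Big\}\qquad(j=0,1),
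\]
so that $0\le\gamma_0\le\gamma_1\le1$. The induction hypothesis, together with Lemma~\ref{lem:shadow}(1) when $t=k-2$, gives
\begin{equation}\label{eq:leaf}
\mu(X)\ge\gamma_0f_d(X),\qquad\quad\mu(X)\ge\gamma_1f_e(X)\quad(e<d).
\end{equation}

Group the parts into the ordered pairs $\md=(T_\cap,T_\cup)$ and $\sd=(T_{00},T_{11})$. For either pair $\pi=(X,Y)$, put
\[
s_\pi=\tfrac12\big(\mu(X)+\mu(Y)\big),\qquad
A_\pi=M\big(f_d(X),f_{d-1}(Y)\big),\qquad
B_\pi=M\big(f_{d-1}(X),f_{d-2}(Y)\big).
\]
Since $\mu(Y)\ge\mu(X)$, every lower bound on $\mu(X)$ also applies to $\mu(Y)$. So \eqref{eq:leaf} yields
\begin{equation}\label{eq:pairs}
s_\pi\ge\gamma_0A_\pi,\qquad s_\pi\ge\gamma_1B_\pi .
\end{equation}
Next apply Lemma~\ref{lem:shadow}(3) at level $k-1$, first on $n$ coordinates and then on $n-1$ coordinates. Starting from \eqref{eq:twoA} and from \eqref{eq:twoB}, respectively, we obtain
\begin{equation}\label{eq:MM}
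\lambda\le M(A_\md,B_\sd),\qquad\lambda\le M(A_\sd,B_\md).
\end{equation}

\paragraph{The gain from the lower degree.} We claim that
\begin{equation}\label{eq:gain}
s_\md+s_\sd\ \ge\ \tfrac12(3\gamma_0+\gamma_1)\lambda .
\end{equation}
We use one observation: if $a+b\ge2\lambda$ and $b\ge\lambda$, then
\begin{equation}\label{eq:obs}
\gamma_0a+\gamma_1b=\gamma_0(a+b)+(\gamma_1-\gamma_0)b\ \ge\ (\gamma_0+\gamma_1)\lambda .
\end{equation}

Suppose that $A_\md<\lambda$. Then \eqref{eq:MM} forces $A_\md+B_\sd\ge2\lambda$ and $B_\sd>\lambda$. By \eqref{eq:pairs} and \eqref{eq:obs}, we get $s_\md+s_\sd\ge(\gamma_0+\gamma_1)\lambda$, which implies \eqref{eq:gain}. The case $A_\sd<\lambda$ is the same.

Suppose now that $A_\md\ge\lambda$ and $A_\sd\ge\lambda$. Then $s_\sd\ge\gamma_0\lambda$. Put $a=f_d(T_\cap)$ and $b=f_{d-1}(T_\cup)$, so that $b\ge\lambda$ by \eqref{eq:cup}. If $a\ge b$, then $a+b\ge2\lambda$. If $a<b$, then $a+b=2A_\md\ge2\lambda$ as well. So \eqref{eq:leaf} and \eqref{eq:obs} give $2s_\md\ge(\gamma_0+\gamma_1)\lambda$, and \eqref{eq:gain} follows.

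\paragraph{The final estimate.} Two given coordinates of a random balanced point differ with probability $k/(2k-1)$. Also $\mu(T_\cap)+\mu(T_\cup)=\mu(T_{01})+\mu(T_{10})$. Hence, with $g=(3\gamma_0+\gamma_1)/4$,
\[
\mu(T)=\frac k{2k-1}s_\md+\frac{k-1}{2k-1}s_\sd\ \ge\ \Big(1-\frac1{2k-1}\Big)g\lambda\ \ge\ \Big(g-\frac{2d}{k-2}\Big)\kappa ,
\]
by \eqref{eq:gain} and \eqref{eq:lam}. Finally,
\[
g\ \ge\ 1-\frac{20d^2}{k-2}+\frac{5(2d-1)-d}{k-2}\ \ge\ 1-\frac{20d^2}k+\frac{4d-2}{k-2},
\]
because $\frac{20d^2}{k-2}-\frac{20d^2}k=\frac{40d^2}{k(k-2)}<\frac2{k-2}$. As $4d-2\ge2d$, we conclude that $\mu(T)\ge(1-20d^2/k)\kappa$.
\end{proof}

\section{Arbitrary Slices}\label{sec:all}

We first complete the induction, then prove the second error term, and then pass to groups. By complementing, we assume throughout that $k=t\le n/2$.

\subsection{Completing the Induction}

\begin{proof}[Proof of \eqref{eq:star}]
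Let $r=\rho_d(T)$. The statement is trivial if $r=0$ or $k\le20d^2$. If $d=0$ and $r=1$, then $T$ is the whole slice. So assume that $r,d\ge1$ and $\gamma:=1-20d^2/k>0$. The case $n=2k$ is Lemma~\ref{lem:bal}.

Let $n>2k$. Every point of $T$ has $k$ ones, so some coordinate equals $1$ on at least a $k/n$ fraction of $T$. For this coordinate, $\mu(T_1)\ge\mu(T)\ge\mu(T_0)$. Put
\[
a=\kappa_{n-1,k,d}(\rho_d(T_0)),\qquad b=\kappa_{n-1,k-1,d-1}(\rho_{d-1}(T_1)).
\]
We have $k\le(n-1)/2$ and $(d-1)^2/(k-1)\le d^2/k$. So the induction hypothesis gives $\mu(T_0)\ge\gamma a$ and $\mu(T_1)\ge\gamma b$. By the choice of the coordinate, $\mu(T_1)\ge\gamma\max\{a,b\}$. Now \eqref{eq:one} and Lemma~\ref{lem:shadow}(2) give
\[
\mu(T)=\Big(1-\frac kn\Big)\mu(T_0)+\frac kn\,\mu(T_1)\ \ge\ \gamma\,\kappa_{n,k,d}(r).\qedhere
\]
\end{proof}

\subsection{Improved Bound for Sparse Slices}

The next lemma, together with \eqref{eq:star}, proves Theorem~\ref{thm:main}. It uses the footprint method (see \cite{GH00}), which bounds a support by counting multiples of leading monomials.

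\begin{thmbox}
\begin{lemma}\label{lem:sparse}
For $1\le d\le k\le n/2$ and $T\subseteq\Boo^n_k$,
\[
\mu(T)\ \ge\ \Big(1-\frac{44dk}n\Big)\kappa_{n,k,d}(\rho_d(T)).
\]
\end{lemma}
\end{thmbox}

\begin{proof}
We may assume that $44dk<n$. Let $r=\rho_d(T)$, let $\cA$ be the leading family of the space of degree-$d$ functions vanishing outside $T$, and let $\cU_l$ be the shadow of $\cA$ at level $l$.

By (B1) for the slice $\Boo^n_d$, the inclusion matrix between ballot sets of size at most $d$ and all $d$-sets is square and invertible. A non-zero term of its determinant matches these ballot sets to distinct $d$-sets containing them. Hence $|\cU_d|\ge r$, and so $|\cU_k|\ge\kappa_{n,k,d}(r)\binom nk$.

For each ballot set $K\in\cU_k$, choose $A\in\cA$ with $A\subseteq K$. The polynomial $x^{K\setminus A}P_A$ vanishes on $\overline T$ and has leading monomial $x^K$. By (B2) these polynomials are linearly independent on the slice. So $|T|$ is at least the number of ballot sets in $\cU_k$.

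It remains to count the other members of $\cU_k$. Let $K\in\cU_k$ satisfy $|K\cap[l]|>l/2$ for some $l$, and choose $A\in\cA$ inside $K$. Put $J=(K\setminus A)\cap[l]$ and $j=|J|$. Since $A$ is a ballot set of size at most $d$, we have $j\ge1$ and $l<2j+2d$. Also $K\setminus J\in\cU_{k-j}$.

Given $j$, there are at most $\binom{2j+2d}j\le(11d)^j$ choices for $J$. Double counting gives $(n-m+1)|\cU_{m-1}|\le m|\cU_m|$ for all $m$, so $|\cU_{k-j}|\le(2k/n)^j|\cU_k|$. The number of non-ballot members of $\cU_k$ is therefore at most
\[
\sum_{j\ge1}\Big(\frac{22dk}n\Big)^j|\cU_k|\ \le\ \frac{44dk}n\,|\cU_k| .\qedhere
\]
\end{proof}

\subsection{General Abelian Groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $N=\binom nd$. Evaluating the ballot monomials of degree at most $k$ on the slice gives a square integer matrix. By (B1) it is invertible modulo every prime, hence over $\mathbb Z$. So every monomial agrees on the slice with a unique integer combination of these ballot monomials. By (B1) over $\mathbb Q$, this combination does not increase the degree. It follows that the degree-$d$ functions with values in $G$ correspond bijectively to vectors in $G^N$ of coefficients of ballot monomials.

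Let $W$ be the integer matrix that evaluates these $N$ monomials on $\overline T$. The functions vanishing outside $T$ form the kernel of $W$ on $G^N$. By Theorem~\ref{thm:main}, we have $\rho_d(T)<r$ over every prime field. So $W$ has rank at least $N-r+1$ modulo every prime. The first $N-r+1$ entries of its Smith normal form are therefore equal to $1$. After a change of coordinates that is invertible over $\mathbb Z$, every vector in the kernel vanishes in these coordinates. So the kernel embeds in $G^{r-1}$.

For \eqref{eq:single}, let $T$ be the support of $P$ and take $r=1$. Since $G^0$ is trivial and $P\ne0$, we get $\mu(T)\ge(1-20d^2/t)\kappa_{n,t,d}(1)$. It remains to note that
\[
\kappa_{n,t,d}(1)=\prod_{i<d}\frac{t-i}{n-i}\ \ge\ \Big(\frac tn\Big)^d\Big(1-\frac{d^2}{2t}\Big).\qedhere
\]
\end{proof}

\section{Interpolation from Random Points}\label{sec:interp}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
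Suppose that the degree-$d$ functions vanishing at the points drawn so far form a space of dimension $r\ge1$. By Theorem~\ref{thm:main}, the next point lowers this dimension by one with probability at least $(1-20d^2/t)\kappa_{n,t,d}(r)$. So the expected number of points is at most
\[
\Big(1+\frac{40d^2}t\Big)\binom nd\,\Sigma(n,t,d),\qquad\text{where}\quad
\Sigma(n,t,d)=\binom nd^{-1}\sum_{r=1}^{\binom nd}\frac1{\kappa_{n,t,d}(r)} .
\]
Put $p=t/n\le1/2$. We group the values of $r$ by the least element $c+1$ of the $r$-th set in lexicographic order.

For $c=0$ we have $\kappa_{n,t,d}(r)=p\,\kappa_{n-1,t-1,d-1}(r)$. These terms contribute $\frac dt\,\Sigma(n-1,t-1,d-1)$.

For each $c\ge1$ there are at most $\frac dn\binom nd$ values of $r$. The initial segment then contains every $d$-set that meets $[c]$, so $\kappa_{n,t,d}(r)\ge1-\exp(-pc)$. Together these terms contribute at most
\[
1+\frac dn\sum_{c\ge1}\frac1{\exp(pc)-1}=1+O\Big(\frac dt\log\frac nt\Big).
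\]

Now iterate, ending at $\Sigma(n-d,t-d,0)=1$. For $i<d$ we have $\frac{d-i}{t-i}\le\frac dt\le\frac12$ and $2\le\frac{n-i}{t-i}\le\frac{2n}t$. Summing the geometric series gives $\Sigma(n,t,d)\le1+O\big(\frac dt\log\frac nt\big)$, which proves the theorem.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

\paragraph{Item 1.} The initial segment of $r$ sets is optimal at both levels. Delete a uniformly random element from a uniformly random $k$-set $K$. The result $K'$ is a uniformly random $(k-1)$-set. If $K'$ is in the shadow, then so is $K$. If $K$ contains a member of the segment, then $K'$ still contains it with probability $1-d/k$.

\paragraph{Item 2.} Take the first $r_0$ subsets of $[n-1]$ of size $d$, and the first $r_1$ subsets of $[n-1]$ of size $d-1$. Add the element $n$ to each of the latter. This gives at least $r$ sets of size $d$.

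Among $k$-sets avoiding $n$, their shadow has density $a$. Among $k$-sets containing $n$, it corresponds to the union of two shadows in $\binom{[n-1]}{k-1}$. Both are initial segments, so one contains the other. Their densities are $\kappa_{n-1,k-1,d}(r_0)\le a$ and $\kappa_{n-1,k-1,d-1}(r_1)$.

\paragraph{Items 3 and 4.} For item 3, use item 1 to replace $\kappa_{n-1,k-1,d-1}(r_1)$ by $\kappa_{n-1,k,d-1}(r_1)$, and raise the weight of the maximum from $k/n$ to $1/2$. Item 4 is item 2 with $r_1=0$. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

\paragraph{Item 1.} Let $T$ be the shadow at level $k$ of the first $r$ sets of size $d$. For $|B|\le d$, the identity
\[
\binom{k-|B|}{d-|B|}\,x^B=\sum_{A\supseteq B,\ |A|=d}x^A
\]
holds on the slice. So over $\mathbb Q$ the $\binom nd$ monomials $x^A$ with $|A|=d$ span the degree-$d$ functions, and by (B1) they form a basis. Hence $\rho_d(T)\ge r$ over $\mathbb Q$.

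The number $h_d(\overline T)$ is the rank of an integer matrix, so over any field it is at most its value over $\mathbb Q$. By \eqref{eq:dual}, $\rho_d(T)\ge r$ over every field.

\paragraph{Item 2.} The example is a subcube inside the slice, as in \cite{AAK03}; compare \cite{GPS14}. Put $n'=n-d+1$ and $k'=k-d+1\ge2$, so that $n'\ge2k'$. Let $Q\subseteq\Boo^{n'}_{k'}$ consist of the $2^{k'}$ points with exactly one $1$ in each of $k'$ fixed disjoint pairs of coordinates.

Since $h_1(Q)=k'+1$, there are $n'-k'-1=r$ independent linear functions on this slice that vanish on $Q$. Multiply them by the product of the other $d-1$ variables. This gives $r$ independent degree-$d$ functions on $\Boo^n_k$ whose supports together have at most $\binom{n'}{k'}-2^{k'}$ points.

The first $r$ sets of size $d$ all contain $[d-1]$, and their shadow has size $\binom{n'}{k'}-\binom{n'-r}{k'}=\binom{n'}{k'}-(k'+1)$. This is strictly larger.

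\paragraph{Item 3.} The polynomial $\prod_{i\le d+1}x_i-\prod_{i\le d+1}(x_i-1)$ has degree at most $d$. It is non-zero exactly when $x_1=\dots=x_{d+1}$, which happens at $2\binom{2k-d-1}k$ points of the balanced slice. The shadow of one $d$-set has $\binom{2k-d}k$ points. The ratio is $2(k-d)/(2k-d)$.

\paragraph{Item 4.} The probability equals $(k/n)^d\prod_{i<d}\frac{1-i/k}{1-i/n}$. Since $n\ge2k$, the factor with index $i$ is at most $1-i/2k$. \qed

\end{document}
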